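\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\F}{\mathbf F}
\newcommand{\PP}{\mathbf P}
\newcommand{\TT}{\mathbf T}
\newcommand{\cO}{\mathcal O}
\newcommand{\hH}{\widehat H}
\newcommand{\eps}{\varepsilon}
\newcommand{\KKK}{\mathrm{K3}^{[n]}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
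\newtheorem{defin}[lem]{Definition}
\newtheorem{rem}[lem]{Remark}

\title[On Brauer groups of Enriques manifolds]{On Brauer groups of Enriques manifolds of $\KKK$-type and Kummer type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the Brauer group of every Enriques manifold whose universal cover is of $\KKK$-type or of generalized Kummer type, with no assumption on the deck transformations. It is always a hyperplane in a group cohomology space attached to the cover, and exactly seven groups occur.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The Brauer group of an Enriques surface has order two, because Poincar\'e duality identifies the torsion of $H^3$ with the fundamental group. In higher dimension this argument is not available, and the answer depends on the manifold.

\begin{defin}[\cite{OS11}]
An \emph{Enriques manifold} is a quotient $T=X/G$ of a compact hyper-K\"ahler manifold $X$ by a non-trivial group $G$ acting freely. Its \emph{index} is $d=|G|$, and its \emph{type} is the deformation type of $X$.
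\end{defin}

The group $G$ is cyclic and acts faithfully on $H^{2,0}(X)$, the manifold $X$ is projective, and $d$ divides $n+1$, where $\dim X=2n$. Since $h^{2,0}(T)=0$, one has $\Br(T)=H^3(T,\Z)_{\rm tors}$.

\subsection{Known results}
The first examples \cite{OS11,BNWS11} come from automorphisms of surfaces:
\begin{enumerate}[(a)]
\item the quotients $E_n$ of Hilbert schemes $S^{[n]}$, $n$ odd, by an Enriques involution of the K3 surface $S$;
\item the quotients $K_n$, $T_n$ and $R_n$, of indices $2$, $3$ and $4$, of generalized Kummer varieties $\Kum_n(A)$, where $A$ is a product of elliptic curves.
\end{enumerate}
Frassineti, Rizzo, Tufo and Verni \cite{FRTV26} showed that, if $H^3(X,\Z)$ is torsion free, $\Br(T)$ is the kernel of a differential
\[H^1(G,H^2(X,\Z))\longrightarrow H^4(G,\Z)\]
of the Cartan--Leray spectral sequence. Their main theorem concerns $E_n$, for which $\Br(E_n)=\Z/2$, and $T_n$ for $n$ even. In the second case it relies on the torsion freeness of $H^3(\Kum_n(A),\Z)$ for $n$ even, due to Hartlieb and Verni \cite{HV25}. Their method uses the surface in an essential way.

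Further examples come from moduli of twisted sheaves. They were constructed by Macr\`i and Mongardi \cite{MM26}, who study Enriques manifolds of $\KKK$-type and prime index, point out that their results can be combined with \cite{FRTV26} to describe Brauer groups, and leave the indices $2^r\geq4$ open. There is no Enriques manifold of OG10-type \cite{BGGG25}.

\subsection{Main results}
We treat all free actions in the two infinite series of deformation types.

\begin{thm*}[Theorem \ref{main}]
Let $T=X/G$ be an Enriques manifold of $\KKK$-type or $\Kum_n$-type, $n\geq2$. Its index is a power of a prime $p$, and there is an exact sequence of $\F_p$-vector spaces
\[0\longrightarrow\Br(T)\longrightarrow H^1(G,H^2(X,\Z))\longrightarrow\Z/p\longrightarrow0.\]
The groups that occur as $\Br(T)$ are exactly
\[0,\quad\Z/2,\quad(\Z/2)^2,\quad(\Z/2)^3,\quad(\Z/2)^4,\quad\Z/3,\quad(\Z/3)^2.\]
\end{thm*}

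Among the known deformation types this leaves only OG6, which we do not treat. Our results disagree with two statements in the literature.

First, the theorem gives $\Br(K_n)=(\Z/2)^3$, $\Br(T_n)=\Z/3$ and $\Br(R_n)=\Z/2$. These groups are smaller than the value $(\Z/3)^2$ of \cite[Theorem 4.1]{FRTV26} and the conditional values of \cite[Remark 4.3]{FRTV26}. The proofs of \cite[Lemmas 3.8 and 3.9]{FRTV26} use that the diagonal $A\to A^{(k)}$ is an isomorphism on $H_1$, whereas it is multiplication by $k$.

Second, Proposition \ref{K3} contains a family of free involutions that \cite[Theorem 1.1(b)]{MM26} would exclude; see Remark \ref{third}. We therefore do not use that classification, although we borrow two of its methods.

The differential above is given by one class $\kappa$, the first obstruction to the existence of a fixed point (Section \ref{s2}). The main point is that, for automorphisms of prime order, it is the only obstruction: \emph{if there is no fixed point, then $\kappa\neq0$}. After some preparation in Section \ref{s3}, this is proved in Sections \ref{s4} and \ref{s5}. Composite indices are handled in Section \ref{s6}.

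\section{Group cohomology and the obstruction class}\label{s2}

Let $G=\langle g\rangle$ be cyclic of order $d$ and put $\Nm=1+g+\dots+g^{d-1}$. For a $G$-module $M$ we use the Tate groups
\[\hH^{-1}(M)=\Ker\Nm/(1-g)M\simeq H^1(G,M),\qquad\hH^0(M)=M^G/\Nm M.\]
The following class is the classical first $k$-invariant of the Borel construction.

\begin{defin}
Let $G$ act on a simply connected space $X$. Choose a point $x$, a path $\gamma$ from $x$ to $gx$, and a $2$-chain $c$ with $\partial c=\Nm\gamma$. We set
\[\kappa=\kappa(g)=[(g-1)c]\in\hH^{-1}(H_2(X,\Z)).\]
\end{defin}

This class is independent of the choices and is preserved by equivariant maps. It vanishes if $g$ has a fixed point. If $k$ divides $d$, the same chain $c$ serves for $g^k$, so
\begin{equation}\label{res}
\kappa(g^k)=(1+g+\dots+g^{k-1})\,\kappa(g).
\end{equation}
For the antipodal involution of a $2$-sphere, $\kappa$ is the fundamental class. Hence, for an antiholomorphic involution of $\PP^m$ without fixed points, $\kappa$ is the class of a line.

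The next statement is the homological form of \cite[Proposition 3.3]{FRTV26}.

\begin{prop}\label{Br}
Let $T=X/G$ be an Enriques manifold with $H_2(X,\Z)$ torsion free. Then $H^1(G,H^2(X,\Z))$ is the Pontryagin dual of $\hH^{-1}(H_2(X,\Z))$, and $\Br(T)$ is the annihilator of $\kappa$.
\end{prop}
\begin{proof}
The first assertion is Tate duality for lattices. The Cartan--Leray spectral sequence gives
\[H_3(G,\Z)\longrightarrow H_2(X,\Z)_G\longrightarrow H_2(T,\Z)\longrightarrow H_2(G,\Z)=0.\]
The chains $x,\gamma,c$ define a chain map from the periodic resolution of $\Z$ to the chains of $X$ in degrees at most $2$. So the first arrow sends a generator to $\kappa$. The torsion subgroup of $H_2(X,\Z)_G$ is $\hH^{-1}(H_2(X,\Z))$, and $H^3(T,\Z)_{\rm tors}$ is dual to $H_2(T,\Z)_{\rm tors}$.
\end{proof}

For $d=2$, the duality is evaluation modulo $2$ on anti-invariant classes $\lambda$. We write it $\langle\lambda,\kappa\rangle\in\Z/2$.

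\section{Automorphisms of hyper-K\"ahler manifolds}\label{s3}

From now on $X$ is of $\KKK$-type or $\Kum_n$-type, $n\geq2$, and $N=n+1$.

\subsection{Cohomology}
We recall some facts from \cite{Mar11,Mar23,Mon16}. The lattice $H=H^2(X,\Z)$ is the orthogonal complement of a primitive vector $v$ in a unimodular lattice $\Lambda$. With $E_8$ negative definite, the data and the Riemann--Roch formulas are
\[\begin{array}{llll}
\KKK:&\Lambda=U^4\oplus E_8^2,&v^2=2n-2,&\chi(L)=\binom{L^2/2+n+1}{n},\\[3pt]
\Kum_n:&\Lambda=U^4,&v^2=2N,&\chi(L)=N\binom{L^2/2+n}{n}.
\end{array}\]
The monodromy group $\Mon^2$ consists of the orientation preserving isometries $g$ of $H$ that extend to $\Lambda$ with $gv=\eps v$, where $\eps=\eps(g)=\pm1$. In Kummer type the extension must also have determinant $1$. We always use this extension, taking $\eps=1$ if $v^2=2$.

The \emph{Weyl group} is generated by the reflections $r_E$ in the prime divisors $E$ of negative square. The group $\Aut_0(X)$ of automorphisms acting trivially on $H$ is trivial in $\KKK$-type. In Kummer type it is $A[N]\rtimes\{\pm1\}$, and its action deforms with $X$ \cite{BNWS11,HT13}.

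\begin{prop}\label{tors}
The group $H_2(X,\Z)$ is torsion free, hence equal to $\Lambda/\Z v$.
\end{prop}
\begin{proof}
In $\KKK$-type this is in \cite{Mar07}. In Kummer type it is in \cite{HV25} for $n$ even, and we give an argument for all $n$. Let $X=\Kum_n(A)$, and let $\overline X$ be its image in $A^{(N)}$.

Embed $A^{(k-1)}$ in $A^{(k)}$ by adding the origin. Let $\mathcal L$ be the local system $\Z[\pi_1A]$, pulled back by the sum map. A cell structure on $A$ with one vertex stratifies $A^{(k)}\smallsetminus A^{(k-1)}$ by contractible products $\prod(\R^{m_j})^{(k_j)}$, with $\sum k_j=k$ and $m_j\geq1$. For $l\geq2$, the space $(\R^m)^{(l)}$ is the product of $\R^m$ and an open cone. The base of the cone is a simplex if $m=1$, and is connected if $m\geq2$. So $(\R^m)^{(l)}$ has no Borel--Moore homology in degrees at most $3$, and for $k\geq4$ the same holds for every stratum. Therefore
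\[H_2(\overline X,\Z)=H_2(A^{(N)},\mathcal L)=H_2(A^{(\infty)},\mathcal L)=\pi_2(A^{(\infty)})=\Z^6,\]
the last equality being the Dold--Thom theorem.

The preimage in $X$ of a small neighbourhood of $\sum m_ix_i\in\overline X$ has the homotopy type of $\prod(\C^2)^{[m_i]}$. By \cite{ES87}, its $H_1$ vanishes and its $H_2$ is free of rank $\#\{i:m_i\geq2\}$. The latter is generated by general exceptional lines, since the determinant of a tautological bundle has degree $\pm1$ on such a line. These lines form a connected family in $X$. By the Leray spectral sequence, a class in $H^2(X,\Z/k)$ vanishing on one of them comes from $\overline X$. Hence $|H^2(X,\Z/k)|\leq k^7$ for all $k$, and $b_2(X)=7$ gives the result.
\end{proof}

The method of the next lemma is that of \cite[Proposition 3.5]{MM26}.

\begin{lem}\label{trace}
Let $g$ be an automorphism of finite order without fixed points, acting by $z$ on $H^{0,2}(X)$. Then
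\[\tr(g|\Lambda)=\tr(g|H^3(X,\Q))+(1-\eps)(z+z^{-1}).\]
If $z=-1$, the trace on $H^3$ is zero.
\end{lem}
\begin{proof}
Let $\sigma$ be the symplectic form and put $B_k=\C[\bar\sigma]/\bar\sigma^k$. The Hodge numbers of \cite{GS93} and the hard Lefschetz theorem for $\bar\sigma$ give
\[H^*(X,\Omega^1_X)=(H^{1,1}\otimes B_n)\oplus(H^{1,2}\otimes B_{n-1})\oplus\eta B_{n-2},\]
where, for $n\geq3$, the class $\eta$ spans $H^{1,3}/\bar\sigma H^{1,1}$. Modulo products, $\eta$ is a K\"unneth component of degree $4$ of a universal class. These components are parametrized by $\Lambda$, and $g$ acts on them by $\eps g$ \cite{Mar08,Mar23}. So $g\eta=\eps z\eta$.

The $SU(2)$-action of an invariant hyper-K\"ahler metric identifies $H^{1,2}$ with $H^{2,1}$, multiplying eigenvalues by $z^{-1}$. Thus $\tr(g|H^3)=(1+z^{-1})\tr(g|H^{1,2})$. The holomorphic Lefschetz formula for $\cO_X$ gives $1+z+\dots+z^n=0$. The formula for $\Omega^1_X$ then reads
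\[\tr(g|H^{1,1})-\tr(g|H^3)+\eps(z+1+z^{-1})=0.\qedhere\]
\end{proof}

\subsection{Lattices}
For an involution $g$ we write $\Lambda^\pm$ and $H^\pm$ for the eigenlattices, and $\dv v\in\{1,2\}$ for the divisibility of $v$ in $\Lambda^\eps$. We call $g$ \emph{even} if $(y,gy)$ is even for all $y\in\Lambda$.

The lattices $\Lambda^\pm$ are $2$-elementary, and we use the following results of Nikulin \cite[\S3.6]{Nik79}. If they are indefinite, they are determined by their signature, their discriminant and the parity of $g$. In that case every isometry between the lattices $\Lambda^\eps$ of two involutions extends to a conjugation. The eigenlattices of an even involution of an even unimodular lattice have signature divisible by $4$.

We also use Eichler's criterion \cite[Proposition 3.3]{GHS09}. In an even lattice containing $U^2$, two primitive vectors lie in the same orbit if they have the same square and define the same class in the discriminant group.

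\begin{lem}\label{lat}
Let $M$ be an even $2$-elementary lattice of signature $(2,2)$ or $(2,10)$, and let $v\in M$ be primitive with $4\mid v^2$. Then $v^\perp\otimes\Z_2$ represents $2u$ for every unit $u$, except possibly in the following cases, where $M'$ is unimodular:
\begin{enumerate}[\rm(a)]
\item $M=U\oplus M'(2)$ with $M'$ even, and $v$ has divisibility $1$;
\item $M=M'(2)$ with $M'$ even;
\item $M=M'(2)$ with $M'$ odd, and $v$ is characteristic in $M'$. In this case $16\mid v^2$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $M\otimes\Z_2=M_0\oplus M_1(2)$ with $M_i$ unimodular. The image of $v^\perp$ in $M_0/2M_0$ has codimension at most one, and it is everything if $v$ has divisibility $2$. If it contains a non-degenerate plane, then $v^\perp\otimes\Z_2$ contains an even unimodular plane, which represents every $2u$.

Otherwise either $M_0=0$, or we may take $M_0=U\ni v$. If $M_1$ is even, we are in case (a) or (b). Suppose that $M_1$ is odd and that we are not in case (c). Then $v^\perp\otimes\Z_2\supset M_2(2)$, where $M_2=M_1$ if $M_0=U$, and $M_2$ is the complement in $M_1$ of an even unimodular plane through $v$ if $M_0=0$. The lattice $M_2$ is odd, of even rank and of determinant $3$ modulo $4$. So a diagonalization has entries congruent to $1$ and to $3$ modulo $4$, and $M_2$ represents every unit.
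\end{proof}

\subsection{Deforming involutions}
An antiholomorphic involution of $X$ becomes holomorphic and antisymplectic after a hyper-K\"ahler rotation, which does not change $\Aut_0(X)$. We use this without further comment; compare \cite{Ras26}. The first lemma is a standard consequence of the Torelli theorem \cite{Mar11}, in the spirit of \cite{Jou16}.

\begin{lem}\label{def}
Let $g,g'$ be antisymplectic involutions of $X,X'$ whose actions on $H^2$ are conjugate by a parallel transport operator. Then, for some involution $g''\in g'\Aut_0(X')$, the pairs $(X,g)$ and $(X',g'')$ are related by deformations, birational maps and complex conjugation. These operations preserve $\kappa$ and the existence of a fixed point.
\end{lem}
\begin{proof}
Mark both manifolds by $H$. After conjugating $X'$ if necessary, their periods lie in the same component of the period domain of $H^-$. Remove from this component the locally finite family of hyperplanes orthogonal to wall classes in $H^-$. The remainder $\Omega$ is connected and contains both periods.

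At a point of $\Omega$, a general positive class of $H^+_\R$ lies on no wall. So $g$ is induced by an automorphism of some marked manifold with this period, and all such automorphisms deform over a neighbourhood in $\Omega$. Two such marked manifolds with the same period are related by a birational map. It acts on $H$ by the unique element of the Weyl group carrying one fundamental chamber to the other. Both chambers are $g$-stable, so this element commutes with $g$. We can therefore follow the involution along a path in $\Omega$.

Birational maps are isomorphisms outside codimension $2$, so they preserve $\kappa$. They preserve the existence of fixed points by the theorem of Koll\'ar and Szab\'o \cite[Appendix]{RY00}.
\end{proof}

\begin{lem}\label{smooth}
Let $\varphi$ be an antisymplectic or antiholomorphic involution of a projective hyper-K\"ahler manifold $X_0$, acting by a scalar on $\NS(X_0)$. Let $E$ be a prime divisor of negative square. There is a deformation $X$ of $X_0$ with an involution $g$ of the same kind, acting on $H$ by $r_E\varphi$, such that:
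\begin{enumerate}[\rm(i)]
\item if $\varphi$ has a fixed point outside $E$, then $g$ has a fixed point;
\item $\langle\lambda,\kappa(g)\rangle=\langle\lambda,\kappa(\varphi)\rangle$ for every anti-invariant $\lambda\in E^\perp$;
\item if $\varphi$ is antiholomorphic and its fixed points are Zariski dense in the base of the ruling of $E$, then $g$ has a fixed point.
\end{enumerate}
The construction gives a bijection between the involutions in $\varphi\Aut_0(X_0)$ and those in $g\Aut_0(X)$.
\end{lem}
\begin{proof}
By \cite{Dru11}, after flops centred in $E$ there is an extremal contraction $X'\to\overline X$ of $E$. Its general non-trivial fibre is a smooth rational curve, or two such curves meeting at a point \cite{Mar13}. Both $\varphi$ and $\Aut_0(X_0)$ act on $X'$ and on $\overline X$.

By \cite{Nam01,Mar10,Mar13}, one has $\Def(\overline X)=\Def(X')/\langle r_E\rangle$. The contraction deforms, and it becomes an isomorphism wherever $E$ is no longer of type $(1,1)$. Choose an arc in $\Def(X')$, fixed pointwise by $r_E\varphi$, that starts at the origin and then lies in this locus. Its image in $\Def(\overline X)$ is fixed by $\varphi$ and by $\Aut_0(X_0)$. This gives an equivariant smoothing $\mathcal X$ of $\overline X$, and we take for $X$ a nearby fibre.

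A fixed point in the smooth locus of $\overline X$ persists in nearby fibres, which proves (i). A class $\lambda\in E^\perp$ comes from $H^2(\overline X,\Z)$, because $\overline X$ has rational singularities and, locally over $\overline X$, numerically trivial line bundles are trivial. Now (ii) follows from the equivariant maps $X'\to\overline X\to\mathcal X\leftarrow X$, the middle one being a homotopy equivalence.

For (iii), take a general real point of the image of $E$. Its Milnor fibre in $X$ is $g$-stable and has the homotopy type of the fibre of $X'\to\overline X$. If that fibre has two components, the Euler characteristic is $3$ and there is a fixed point. If it has one, its class is proportional to $E$, and is negated by both $\varphi$ and $r_E$. The Lefschetz number of $g$ on the Milnor fibre is then $2$.
\end{proof}

\section{Free actions of prime order in \texorpdfstring{$\KKK$}{K3[n]}-type}\label{s4}

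In this section $X$ is of $\KKK$-type and $g$ is a non-symplectic automorphism of prime order $p$. After a small deformation we may assume that $\NS(X)=H^G$. Then $g$ acts regularly on every birational hyper-K\"ahler model of $X$. As in \cite{MM26}, we find fixed points inside exceptional loci.

\begin{lem}\label{flop}
Suppose that $H^G$ has rank at least $5$. Let $s\in\Lambda$ satisfy $s^2=-2$ and $gs\equiv s$ modulo $v$, with $\Z v+\Z s$ primitive, and put $k=(s,v)$. If $k=n-1$, or if $k=p=2$ and $n$ is odd, then $g$ has a fixed point.
\end{lem}
\begin{proof}
Since $\NS(X)$ is isotropic, the birational models of $X$ are moduli spaces of stable objects on a twisted K3 surface \cite[Proposition 4.1]{Huy17}, \cite[Theorem 1.2]{BM14}. We apply \cite[Theorem 5.7 and \S14]{BM14}. Up to the Weyl group, $s^\perp$ supports a facet of the nef cone of one of these models.

In $\Z v+\Z s$, all pairings with $v$ are multiples of $k$. Comparing determinants, we see that there is no $(-2)$-class orthogonal to $v$, and no isotropic class whose pairing with $v$ is $1$ or $2$. So the wall is a flopping wall, and $s$ spans a boundary ray of its effective cone. The Jordan--H\"older factors of a strictly semistable object thus have classes $s$, repeated $j$ times, and $v-js$. The corresponding stratum has codimension $j(j+k)$.

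Hence the exceptional locus has a unique component of maximal dimension. This component is $g$-stable, and is generically a $\PP^{k+1}$-bundle over the moduli space of class $v-s$. An equivariant resolution of it has $\chi(\cO)=n-k$. This is prime to $p$, so the resolution has a fixed point.
\end{proof}

\begin{prop}\label{K3}
If $g$ has no fixed point, then $p=2$ and $\kappa(g)\neq0$. Moreover $g$ is of one of the following types, each of which occurs for every odd $n\geq3$.
\[\begin{array}{c|c|c|c|c}
&\eps&\Lambda^\eps&\dv v&H^1(G,H)\\\hline
\rm I&1&U\oplus U(2)\oplus E_8(2)&1&(\Z/2)^2\\
\rm II&1&U(2)^2\oplus E_8(2)&2&\Z/2\\
\rm III&-1&U^2\oplus U(2)\oplus E_8(2)&1&(\Z/2)^3
\end{array}\]
\end{prop}
\begin{proof}
An invariant line bundle descends to $X/G$, so its Euler characteristic is divisible by $p$. The Riemann--Roch polynomial takes the value $1$ at $L^2=-2$. By continuity, $H^G\otimes\Z_p$ does not represent $-2$.

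\emph{Odd $p$.} This case is \cite[Theorem 1.1(a)]{MM26}; we include a short proof. Lemma \ref{trace} gives $\tr(g|\Lambda)=0$. So $p=3$, and $\Lambda^G$ is $3$-elementary of signature $(2,6)$, with discriminant $3^a$ and $a\leq6$ even. Since $v^2$ is prime to $3$ and $-2$ is not represented, $a=6$ and $\Lambda^G=U(3)^2\oplus A_2(-1)^2$.

By Eichler's criterion in $(\Lambda^G)^\vee(3)=U^2\oplus A_2(-1)^2$, the primitive vectors of square $2n-2$ form one orbit. We may thus write $v=s+s'$ with $s=\rho+\frac N3e$ and $s'=\rho'+f$. Here $e,f$ is the standard basis of $U(3)$, and $\rho,\rho'$ are roots of the two copies of $A_2(-1)$. Lemma \ref{flop} gives a contradiction.

\emph{The three types.} Now $p=2$ and $n$ is odd. By Lemma \ref{trace}, $\Lambda^+$ has signature $(2,10)$ if $\eps=1$, and $(1,9)$ if $\eps=-1$.

If $\eps=1$, Lemma \ref{lat} leaves types I and II and case (c). Primitive characteristic vectors of given square in $\langle1\rangle^2\oplus\langle-1\rangle^{10}$ form one orbit \cite{Wal62}. So in case (c) we may assume that $v$ has two coordinates equal to $-1$ in the negative part. A corresponding basis vector $s$ satisfies Lemma \ref{flop} with $k=2$, which excludes this case.

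If $\eps=-1$, then $H^+=\Lambda^+$ does not represent $-2$ over $\Z_2$, so it is $U(2)\oplus E_8(2)$. Suppose that $\dv v=2$. Then $s=(v+D)/2$ lies in $\Lambda$ for all $D$ in a non-zero class of $H^+/2H^+$. Up to isometry, this class contains the vectors $(1,j)\in U(2)$ with $j$ of a given parity. We can choose $j$ with $s^2=-2$, and Lemma \ref{flop} applies with $k=n-1$. So $g$ is of type III.

Types I and III each form one conjugacy class in $\Mon^2$. This is Eichler's criterion, applied to $(\Lambda^+)^\vee(2)\simeq U^2\oplus D_8(-1)$ and to $\Lambda^-$ respectively. By Lemma \ref{def}, one example of each is enough.

\emph{Types I and III.} Let $\iota$ be an Enriques involution of a K3 surface $S$, and put $M=H^2(S,\Z)^-=U\oplus U(2)\oplus E_8(2)$. Then $\kappa(\iota)$ is the class of a root $\rho\in M$. To see this, take a real quartic $x_3F+QQ'=0$, where $Q,Q'$ are general positive definite forms in $x_0,x_1,x_2$ and $F$ is a general cubic close to $x_3^3$. It is smooth, has no real point, and contains an invariant conic.

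Now let $S$ be general. The involution $\iota^{[n]}$ is free and of type I. As in \cite{FRTV26}, the maps $S^{[n]}\to S^{(n)}\leftarrow S$ show that $\langle\lambda,\kappa(\iota^{[n]})\rangle=n(\lambda,\rho)=(\lambda,\rho)$ modulo $2$ for $\lambda\in M$. So $\kappa(\iota^{[n]})\neq0$.

Lemma \ref{smooth}, applied to the Hilbert--Chow divisor, gives an involution of type III whose class $\kappa$ has the same values on $M$. In particular it has no fixed point. Here $\Lambda^-=U\oplus M$ with $v=(1,n-1)\in U$, and all vectors of $\rho+2M^\vee$ have square $2$ modulo $4$. It follows that
\begin{equation}\label{star}
\text{in type III, }\ \kappa\neq[x]\ \text{ for all $x\in\Lambda^-$ with $2\mid(x,v)$ and $4\mid x^2$.}
\end{equation}

\emph{Type II.} Let $g$ be any antisymplectic involution of type II; these exist by the Torelli theorem. The vector $v$ lies in a summand $\Pi\simeq U(2)$ of $\Lambda^+$, with isotropic basis $w,w'$ and $(v,w)=2$. Up to the Weyl group, $(\Pi\cap H)_\Q$ is spanned by a prime divisor $E$ \cite[Theorem 5.7]{BM14}. Let $g'$ be the involution given by Lemma \ref{smooth}. Its invariant lattice is $\Pi^\perp\cap\Lambda^+\simeq U(2)\oplus E_8(2)$.

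Write $w=y+gy$ and $w'=y'+gy'$ with $y,y'\in\Lambda$. The vectors $y,y'$ are anti-invariant for $g'$, and $(y,v)=1$. So $g'$ is of type III. The class $[w]$ in $\hH^{-1}(\Lambda/\Z v)$, formed with respect to $g'$, takes the value $1$ on $y'-(y',v)y\in H$. It is therefore the only non-zero class vanishing on the anti-invariant part of $E^\perp$. By \eqref{star}, $\kappa(g')$ is neither $0$ nor $[w]$. Lemma \ref{smooth}(ii) gives $\kappa(g)\neq0$, and in particular $g$ is free.

Finally, in types I and III the group $H^1(G,H)$ is read off from $H=H^2(S,\Z)\oplus\Z\delta$, with $g\delta=\eps\delta$. In type II, $\Lambda$ is a free $\Z[G]$-module, and $H^1(G,H)=\Z/(v,\Lambda^+)=\Z/2$.
\end{proof}

\begin{rem}\label{third}
The manifolds of type III are the smoothings of $S^{(n)}/\iota$, and they have $11$ moduli. Indeed, $\iota$ acts by $t\mapsto-t$ on the coordinate of $\Def(S^{[n]})$ corresponding to $\delta$. It therefore fixes the smoothing parameter $t^2$ of $S^{(n)}$, and freeness is an open condition.
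\end{rem}

\section{Free actions of prime order in Kummer type}\label{s5}

In this section $X$ is of $\Kum_n$-type, $p$ is a prime dividing $N$, and $P$ is the largest power of $p$ dividing $N$. We denote by $\Gamma\simeq(\Z/P)^4$ the $p$-part of the translation group $A[N]\subset\Aut_0(X)$.

\subsection{Translations}
We use Markman's description of the monodromy \cite[Theorems 1.2 and 1.4, \S10]{Mar23}. Identify $\Lambda$ with $H^{\rm even}(A,\Z)$, and consider the even unimodular lattices $V=H_1(A,\Z)\oplus H^1(A,\Z)$ and $V'=H^{\rm odd}(A,\Z)$. With suitable signs, Clifford multiplication $\Lambda\times V\to V'$ satisfies
\begin{equation}\label{cliff}
(yx,y'x')+(y'x,yx')=(y,y')(x,x').
\end{equation}
The group $\Aut(X)/A[N]$ acts on $V$ and $V'$. An element $g$ multiplies their forms by $\eps$, and $g(yx)=\eps\,g(y)g(x)$. For elements with $\eps=1$, the representation $V'_\Q$ is $H^3(X,\Q)$.

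The group $A[N]$ is the kernel of the isogeny from the identity component of $\Aut(A^{[N]}\times\widehat A)$ to the Albanese variety of $A^{[N]}\times\widehat A$. On first homology this isogeny is $v\colon V\to V'$. Hence
\[A[N]=v^{-1}V'/V,\]
equivariantly for the action by conjugation.

For $L\in H$, the commutator of lifts of $t,t'\in A[N]$ to the line bundle $L$ is a deformation invariant $e_L(t,t')\in\Q/\Z$, computed by O'Grady \cite{OG22}. If $L=\ell+k\delta$ with $\ell\in H^2(A,\Z)$, then $e_L$ is, up to a universal sign, the alternating form $\ell$ modulo $N$. In particular its Pfaffian is $L^2/2$ modulo $N$. In terms of Clifford multiplication, $e_L$ is the reduction modulo $\Z$ of the alternating form
\[\omega_L(x,x')=(Lx,vx'),\qquad x,x'\in v^{-1}V'.\]

\begin{lem}\label{crit}
Let $g$ be a non-symplectic automorphism of order $p$, and let $K\subset\Gamma$ be a $g$-stable subgroup.
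\begin{enumerate}[\rm(i)]
\item If $|K|=P$, the components of $X^K$ form a torsor under $\Gamma/K$. If $g$ preserves one of them, then $g$ has a fixed point.
\item Let $L\in H^G$. Suppose that $e_L$ is non-degenerate on $K$, that $\chi(L)/\sqrt{|K|}$ is prime to $p$, and that a lift of $g$ to $L$ commutes with the lifts of $K^g$. Then $g$ has a fixed point.
\end{enumerate}
\end{lem}
\begin{proof}
(i) On $\Kum_n(A)$, the locus $X^K$ consists of the subschemes of length $N/P$ of $A/K$ whose sum lies in a certain coset of $A[P]/K$. A translation $t$ changes this sum by $(N/P)t$, which proves the first claim. Each component is a deformation of $\Kum_{N/P-1}(A/K)$, so it has $\chi(\cO)=N/P$, which is prime to $p$.

(ii) By the Stone--von Neumann theorem, $\sum(-1)^iH^i(X,L)=W\otimes W'$. Here $W$ is the Schr\"odinger representation of the theta group of $K$, and $W'$ has virtual dimension prime to $p$. A lift of $g$ acts as a tensor product of operators of order dividing $p$. The trace on $W'$ is congruent to $\dim W'$ modulo $1-\zeta_p$, so it is non-zero. Lifts of the elements of $K$ form a basis of $\operatorname{End}W$, so the trace on $W$ has squared modulus $|K^g|$. The holomorphic Lefschetz number of $L$ is therefore non-zero.
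\end{proof}

\subsection{Odd order}
We write $\Phi_k$ for the cyclotomic polynomials.

\begin{prop}\label{odd}
Let $g$ have odd prime order $p$ and no fixed point. Then $\kappa(g)\neq0$. Either $p=7$ and $H^1(G,H)=\Z/7$, or $p=3$ and $H^1(G,H)=(\Z/3)^j$ with $1\leq j\leq3$. The value $j=3$ occurs.
\end{prop}
\begin{proof}
\emph{Step 1: the lattices.} If the eigenvalues of $g$ on $H$ are $1,z_1^{\pm1},z_2^{\pm1},z_3^{\pm1}$, those on $V$ and $V'$ are the square roots in $\mu_p$ of the products $z_1^{\pm1}z_2^{\pm1}z_3^{\pm1}$. Lemma \ref{trace} excludes the characteristic polynomials $\Phi_1^6\Phi_3$ and $\Phi_1^4\Phi_5$ on $\Lambda$. Three cases remain, and in each of them $\Lambda$, $V$ and $V'$ have the same characteristic polynomial $\Phi_1^r\Phi_p^m$:
\[\text{(A) }\ \Phi_1^2\Phi_7,\qquad\text{(B) }\ \Phi_1^2\Phi_3^3,\qquad\text{(C) }\ \Phi_1^4\Phi_3^2.\]

From now on we tensor with $\Z_p$. Each of the three lattices has the form $\Z_p[G]^a\oplus\Z_p^{r-a}\oplus\Z_p[\zeta_p]^{m-a}$, where $p^a$ is the discriminant of its invariant part. Up to squares, the coinvariant part has discriminant $\Phi_p(1)^m$, so $a\equiv m$ modulo $2$. Thus $a=1$ in (A) and (B), and $a\in\{0,2\}$ in (C). As $a<r$, both $\Lambda^G$ and $V^G$ contain vectors of unit square. Multiplication by them gives isomorphisms of $G$-modules $V\simeq V'\simeq\Lambda$. The form of $V$ induces a non-degenerate form on $\hH^0(V)=\F_p^{r-a}$, and likewise for $\Lambda$.

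\emph{Step 2: a base point.} The number of $\Gamma$-cosets in $\Aut_0(X)\smallsetminus A[N]$ is prime to $p$, so $g$ normalizes one of them, say $\iota\Gamma$. The group $\Gamma$ acts simply transitively on this coset by conjugation. Hence $g=tg_0$ with $t\in\Gamma$ and $g_0$ commuting with $\iota$. The element $g_0^p\in\Gamma$ commutes with $\iota$, so it is trivial, and $\Nm t=0$. Up to conjugation by $\Gamma$, only the class of $t$ in $\hH^{-1}(\Gamma)$ matters. We claim that $tg_0$ has a fixed point in two situations.
\begin{enumerate}
\item[($\alpha$)] The element $t$ is invariant and $pt=0$.
\item[($\beta$)] There are isotropic $L_1,L_2\in H^G$ with $(L_1,L_2)=1$, and $t$ lies in the radical $\Gamma_i$ of one of the forms $e_{L_i}$.
\end{enumerate}
For ($\alpha$), choose a stable subgroup $K\ni t$ of order $P$. The involution $\iota$ preserves exactly one component of $X^K$. This component is also preserved by $g_0$ and $t$, and Lemma \ref{crit}(i) applies.

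For ($\beta$), the Pfaffians show that $\Gamma=\Gamma_1\oplus\Gamma_2$ with $\Gamma_i\simeq(\Z/P)^2$. Say $t\in\Gamma_1$. Apply Lemma \ref{crit}(ii) to $K=\Gamma_2$ and to an integral class $L$ that is $p$-adically close to $L_1$, so that $\chi(L)/P$ is a unit. The commutator with $g_0$ is a character of $K^g$ invariant under $\iota$, hence trivial. The commutator with $t$ is trivial by assumption.

\emph{Step 3: a formula for $\kappa$.} Let $\TT=H_2(X,\Z)\otimes\R/\Z$. Consider the principal $\TT$-bundle on $X$ whose Chern class is the identity, with a connection whose curvature is harmonic for a metric invariant under $\Aut_0(X)$ and $g$. Each of these automorphisms has lifts preserving the connection, unique up to $\TT$.

The element $\tilde g^p\in\TT^G$ represents $\pm\kappa(g)$ under the isomorphism $\hH^0(\TT)\simeq\hH^{-1}(H_2(X,\Z))$. Indeed, in the notation of Section \ref{s2}, for a suitable lift it is the holonomy along $\Nm\gamma$, that is, the integral of the curvature over $c$.

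By ($\alpha$), $g_0$ has a fixed point, hence a lift $\tilde g_0$ of order $p$. Every $t\in\Gamma$ has a unique lift $\tilde t$ of $p$-power order that is inverted by $\iota$. These lifts are permuted by $\tilde g_0$, and $\tilde t\,\tilde t'$ differs from the lift of $t+t'$ by half of the commutator. Expanding $(\tilde t\tilde g_0)^p$, we find that $\kappa(g)\neq0$ as soon as
\[Q_\lambda(t)\coloneqq\sum_{0\leq i<j<p}e_\lambda(g^it,g^jt)\neq0\]
for some $\lambda\in H$ with $\Nm\lambda=0$.

Take $y\in\Lambda$ with $(y,v)=1$, and put $\lambda=y-gy$. Let $x\in v^{-1}V'$ represent $t$, and put $u=\Nm x\in V^G$ and $x'=g^{-1}x$. The sum telescopes, and \eqref{cliff} gives
\begin{equation}\label{anom}
Q_\lambda(t)\equiv(yu,vx')-(yx',vu)\equiv-(u,x')=-\frac{(u,u)}p\pmod{\Z_p}.
\end{equation}

\emph{Step 4: the case $v\in\Nm\Lambda$.} Multiplication by $v$ is then zero on Tate cohomology, so we have an exact sequence
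\[0\longrightarrow\hH^{-1}(V')\longrightarrow\hH^{-1}(\Gamma)\xrightarrow{\ t\mapsto u\ }\hH^0(V)\longrightarrow0.\]
By \eqref{anom}, it is enough to show that $g$ has a fixed point whenever $u$ is isotropic modulo $p$.

In (A) and (B), the lattice $\Lambda^G$ has rank $2$ and discriminant $p$. Since $v$ is primitive and $p\mid v^2$, the vector $v$ is automatically a norm, and $P=p$. Also $\hH^0(V)=\F_p$, so isotropic means $u=0$. In (A) this gives $t=0$, and ($\alpha$) applies. In (B), the group $\hH^{-1}(\Gamma)$ has dimension $3$, so $g$ has Jordan type $(2,1,1)$ on $\Gamma=\F_3^4$. The invariant elements thus map onto a plane of $\hH^{-1}(\Gamma)$. They give automorphisms with fixed points by ($\alpha$), so by \eqref{anom} this plane is the plane $u=0$.

In (C), since $v$ is a primitive norm, we have $a=2$ and $\Lambda^G=U\oplus U(3)$. The lattice $H^G$ projects onto $U$, so it contains a hyperbolic plane. In the notation of ($\beta$),
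\[\hH^{-1}(\Gamma_1)\oplus\hH^{-1}(\Gamma_2)=\hH^{-1}(\Gamma)\simeq\hH^0(V)=\F_3^2.\]
By ($\beta$) and \eqref{anom}, both summands are totally isotropic. They are therefore the two isotropic lines, and ($\beta$) covers every isotropic $u$.

\emph{Step 5: the case $v\notin\Nm\Lambda$.} We are in (C), and $v$ lies in a hyperbolic plane of $\Lambda^G$. After conjugating in the $3$-adic spin group, this plane is $H^0(A)\oplus H^4(A)$. Then $g$ acts through $\Theta=H_1(A,\Z_3)$, and $\Gamma=\Theta/P\Theta$. If $\Theta=\Z_3[G]\oplus\Z_3$, every class in $\hH^{-1}(\Gamma)$ satisfies ($\alpha$).

So $\Theta=\Theta_1\oplus\Theta_2$ with $\Theta_1=\Z_3[\zeta_3]$ and $\Theta_2=\Z_3^2$. Write $t=t_1+t_2$ accordingly. Apply ($\beta$) to generators of $\bigwedge^2\Theta_i^\vee$: it shows that $t_1$ is not divisible by $1-g$, and that $t_2$ has order $3$. Every $\lambda\in\Theta_1^\vee\otimes\Theta_2^\vee$ has $\Nm\lambda=0$ and
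\[Q_\lambda(t)=2\,e_\lambda((1-g^2)t_1,t_2).\]
Since $(1-g^2)t_1$ is not divisible by $3$, this is non-zero for some $\lambda$.

\emph{Step 6: the groups.} The exact sequence
\[0\longrightarrow\Z_p/(v,\Lambda^G)\longrightarrow H^1(G,H)\longrightarrow H^1(G,\Lambda)\longrightarrow0\]
shows that $H^1(G,H)$ has dimension $1$ in (A) and $3$ in (B). In (C) it has dimension $1$ in the situation of Step 4, and $2$ in that of Step 5.

To realize (B), write $U^4$ as an overlattice of $A_2\oplus(U^2\oplus A_2(-1))$. Let $g$ act trivially on $A_2$, and with order $3$ and without fixed vectors on $U^2$ and on $A_2(-1)$. Take $v\in A_2$ with $v^2=6$. A very general period in an eigenspace of $g$ has positive N\'eron--Severi lattice of rank one. By the Torelli theorem, $g$ is induced by an automorphism, which we may take of $3$-power order. The construction of Step 2 then gives $g_0$ of order $3$. If $u\neq0$, then $\kappa(tg_0)\neq0$ by \eqref{anom}, so $tg_0$ acts freely.
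\end{proof}

\subsection{Involutions}
Let $g$ be an involution without fixed points, so that $N\geq4$ is even. By Lemma \ref{trace}, $\Lambda^+$ has signature $(2,2)$ if $\eps=1$, and $(1,1)$ if $\eps=-1$.

\begin{lem}\label{even}
The involution $g$ is even.
\end{lem}
\begin{proof}
Suppose that $(y,gy)$ is odd. The Clifford product of $y$ and $gy$ is an endomorphism $\theta$ of $V$, and of $V'$, with $\theta+g\theta g^{-1}=(y,gy)$. So these lattices are projective over $\Z_2[G]$, and $\Gamma$ is cohomologically trivial.

Assume first that $H^+\otimes\Z_2$ represents $2$. Choose $L\in H^+$ with $L^2$ close to $2$ in $\Z_2$. Then $e_L$ is non-degenerate on $\Gamma$, and $\chi(L)/P^2$ is odd. Every element of $\Gamma^g$ has the form $t+gt$, and its commutator with $g$ is $\pm e_L(t,gt)$. This vanishes: as $\omega_L$ is invariant and alternating, $\omega_L(x,gx)=\omega_L(gx,x)=0$. Lemma \ref{crit}(ii) with $K=\Gamma$ gives a fixed point.

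If $\eps=-1$, then $H^+=\langle2\rangle\oplus\langle-2\rangle$ and we are done. By Lemma \ref{lat}, only its case (c) remains. There $8\mid N$, and $1+g$ has rank $4$ on $\Lambda/2\Lambda$. The map $L\mapsto e_L$ identifies the subquotient $v^\perp/v$ of $\Lambda/2\Lambda$ with $\bigwedge^2(\Gamma/2\Gamma)^\vee$. So $g$ acts non-trivially on $\Gamma/2\Gamma$.

Choose $t$ with $t$ and $gt$ independent modulo $2$, and put $b=1+P/2$. The element $t+b\,gt$ generates a cyclic group $K$ of order $P$ on which $g$ acts by $b$. As $8\mid P$, this group is cohomologically trivial. Hence $H^1(G,\Gamma/K)=0$, so $g$ preserves a component of $X^K$. Lemma \ref{crit}(i) gives a fixed point.
\end{proof}

We now build models for the even involutions. Let $A=C_1\times C_2$, where $C_1,C_2$ are non-isogenous elliptic curves, and let $X_0=\Kum_n(A)$. Let $\varphi=\varphi_1\times\varphi_2$ be an involution of $A$, with $\varphi_i(x)=h_i(x)+a_i$ and $a_i\in C_i[N]$. We allow two kinds of linear part.
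\begin{itemize}
\item \emph{Holomorphic:} $(h_1,h_2)=\pm(1,-1)$.
\item \emph{Real:} both $h_i$ are antiholomorphic, and $k-1$ of the two modules $H^1(C_i,\Z)$ are free over $\Z[G]$, where $k\in\{1,2\}$. The eigenlattices on $H^1(C_1)\otimes H^1(C_2)$ are then both $U(k)$.
\end{itemize}
Let $D\subset X_0$ be the closure of the locus of reduced subschemes with two points on a fibre of $A\to C_1$. It is a prime divisor, ruled by pencils of degree $2$ on these fibres. Let $e$ be the class of a fibre. Under $X_0\to|N\cdot0_{C_1}|=\PP^n$, the discriminant has degree $2N$ and pulls back to $2D+2\delta$. So $D=Ne-\delta$, of square $-2N$. The saturation of $\Z v+\Z\delta$ is $U$, and that of $\Z v+\Z D$ is $U(2)$.

Our models are $\varphi$ itself and the involutions that Lemma \ref{smooth} attaches to $\delta$ and $D$, as follows.
\begin{equation}\label{models}
\begin{array}{c|c|c|c|c|c}
\varphi&\text{action on }H&\eps&\Lambda^\eps&\dv v&\dim H^1(G,H)\\\hline
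\text{real}&\varphi&-1&U^2\oplus U(k)&1&7-2k\\
\text{holomorphic}&r_D\varphi&-1&U^2\oplus U(2)&2&4\\
\text{real}&r_\delta\varphi&1&U\oplus U(k)&1&6-2k\\
\text{real}&r_D\varphi&1&U(2)\oplus U(k)&2&5-2k
\end{array}
\end{equation}

\begin{prop}\label{two}
If $g$ is an involution without fixed points, then $\kappa(g)\neq0$ and the action of $g$ on $H$ appears in \eqref{models}. Every entry of \eqref{models} occurs for every odd $n\geq3$.
\end{prop}
\begin{proof}
\emph{Reduction to the models.} By Lemma \ref{even} and Nikulin's classification, the triple $(\eps,\Lambda^\eps,\dv v)$ appears in \eqref{models}. It determines the orbit of $v$ in $\Lambda^\eps$:
\begin{itemize}
\item If $\Lambda^\eps$ contains $U^2$ or equals $U^2(2)$, this is Eichler's criterion.
\item The lattice $U\oplus U(2)$ is that of integral $2\times2$ matrices with even lower left entry, with quadratic form $2\det$. If $\dv v=1$, we may assume that the upper left entry is odd. Then $v$ lies in the double coset of $\operatorname{diag}(1,N)$ for the congruence subgroup $\Gamma_0(2)$ \cite[Proposition 3.32]{Shi71}. The case $\dv v=2$ follows by passing to the dual lattice.
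\end{itemize}
So $g$ is conjugate to a model by an isometry of $\Lambda$ fixing $v$. Exchanging the two factors of $H^1(C_1)\otimes H^1(C_2)$ has determinant $-1$ and permutes the models. We may therefore take the isometry of determinant $1$, and then it lies in $\Mon^2$ up to sign. The list of models is stable under composition with elements of $\Aut_0$, as long as the result is an involution. By Lemma \ref{def}, it suffices to prove that each model has a fixed point or has $\kappa\neq0$.

Call the factor $C_i$ \emph{free} if $\varphi_i$ has no fixed point, that is, if $a_i\notin(1-h_i)C_i$. Call it \emph{unbalanced} if no sum of $N/2$ pairs $x+\varphi_ix$ is zero, that is, if $\frac N2a_i\notin(1+h_i)C_i$.

\emph{Case 1: no factor is free, or no factor is unbalanced.} By Lemma \ref{smooth}(i), it is enough to find a $\varphi$-stable set of $N$ points with distinct first coordinates and sum zero. By translating, it is even enough that the sum lie in the identity component of $A^h$, where $h=h_1\times h_2$.

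If $\varphi_1=\mathrm{id}$, then $h_2=-1$, and we take $N$ suitable fixed points of $\varphi$. Suppose that $\varphi_1\neq\mathrm{id}$. If no factor is unbalanced, we take $N/2$ general orbits. Otherwise $\varphi$ has fixed points, and we replace one orbit by two fixed points $x,x'$. The difference $x'-x$ can be any element of $A^h$, so we can correct the component of the sum. Its first coordinate can be taken non-zero. This is clear if $h_1\neq-1$; if $h_1=-1$ it is automatic, because $C_1$ is then the unbalanced factor.

\emph{Case 2: $C_i$ is free and $C_j$ is unbalanced, where $(i,j)\neq(2,2)$ if the model involves $D$.} There is a character $\xi\colon C_i\to\R/\Z$ with $\xi\varphi_i=\xi+\frac12$. There is also a character $\eta_0$ of $C_j$ with $\eta_0h_j=-\eta_0$ and $\eta_0(\frac N2a_j)=\frac12$. Put $\eta=\eta_0-c$, where $2c=\eta_0(a_j)$, so that $\eta\varphi_j=-\eta$.

The map $\xi+\sqrt{-1}\,\eta$ from $A$ to the square elliptic curve $F$ intertwines $\varphi$ with $z\mapsto\bar z+\frac12$. It induces a continuous equivariant map from $X_0$ to the linear system $\PP^n\subset F^{(N)}$ of divisors with sum $\sqrt{-1}/2$. An invariant divisor is a union of free orbits, so its sum has imaginary part zero. Thus the involution of $\PP^n$ is antiholomorphic and free.

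The hyperplane class pulls back to $\lambda=\xi\wedge\eta\in H^2(A,\Z)$, and hence $\langle\lambda,\kappa(\varphi)\rangle=1$. The class $\lambda$ is orthogonal to $\delta$, and it is orthogonal to $D$ if $(i,j)\neq(2,2)$. By Lemma \ref{smooth}(ii), the model has $\kappa\neq0$.

\emph{Case 3: the model involves $D$, the factor $C_2$ is both free and unbalanced, and $C_1$ is neither.} Then $h_2\neq\pm1$, so $\varphi$ is real. The base of the ruling of $D$ consists of the pairs $(x,Z)\in C_1\times A^{(N-2)}$ such that the first coordinates of $Z$ have sum $-2x$. Since $C_1$ is neither free nor unbalanced, this irreducible variety has a smooth real point, with $Z$ a union of orbits. Its real points are therefore Zariski dense, and Lemma \ref{smooth}(iii) gives a fixed point.

These cases are exhaustive. Finally, Case 2 occurs for every entry of \eqref{models}. In the real models, take $C_1=\R^2/\Z^2$ with $h_1=(1,-1)$ and $a_1=(\frac12,\frac1N)$. In the holomorphic model, take $h_1=1$, with $a_1$ of order $2$ and $a_2$ of order $N$.
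\end{proof}

\section{Brauer groups of Enriques manifolds}\label{s6}

Let $T=X/G$ be an Enriques manifold of index $d$. By Propositions \ref{K3}, \ref{odd} and \ref{two}, together with \eqref{res},
\begin{equation}\label{order}
\text{every prime factor of $d$ divides the order of $\kappa$.}
\end{equation}
It remains to bound $H^1(G,H)$ for composite $d$. We write $\Lambda^{\pm g}=\Ker(g\mp1)$.

\begin{lem}\label{compK3}
If $X$ is of $\KKK$-type and $d>2$, then $d=4$ and $|H^1(G,H)|\leq2$.
\end{lem}
\begin{proof}
By Proposition \ref{K3}, $d$ is a power of $2$. Let $g\in G$ have order $4$. Then $\tau=g^2$ is of type I or II, and Lemma \ref{trace} gives $\Lambda_\Q\simeq\Q[\Z/4]^6$.

Let $\Sigma=(1+\tau)\Lambda+\Z v$, with the form of $\Lambda$ divided by $2$. In both types, $\Sigma$ consists of the $x\in\Lambda^\tau$ with $(x,v)$ even, and it is an even unimodular lattice of signature $(2,10)$. The identity $(y+\tau y,g(y+\tau y))=4(y,gy)$ shows that $g$ is an even involution of $\Sigma$. So its eigenlattices, which have rank $6$, have signature divisible by $4$. If $\eps(g)=1$, one of them would be definite. Hence $\eps(g)=-1$. In particular $g$ is not a square, so $d=4$.

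Let $\Delta$ be the discriminant group of $\Lambda^\tau$. It is isomorphic to that of $\Lambda^{-\tau}\simeq\Z[\sqrt{-1}]^6$, so $|(1+g)\Delta|\geq2^{-6}|\Delta|$. On the other hand $\Delta\simeq(1+\tau)\Lambda/2\Lambda^\tau$, so $(1+g)\Delta$ is a subquotient of $(1+g)\Sigma/2\Sigma^g$. The latter is the discriminant group of $\Sigma^g$. As $\Lambda^g$ is orthogonal to $v$, it equals $\Sigma^g(2)$. Hence $|\det\Lambda^g|\geq|\Delta|$.

The Herbrand quotient of $\Lambda$ is $1$, and $\Nm\Lambda=4(\Lambda^g)^\vee$. Therefore
\[|\hH^{-1}(\Lambda)|=|\hH^0(\Lambda)|=4^6/|\det\Lambda^g|\leq2^{12}/|\Delta|.\]
The right side is $4$ in type I and $1$ in type II. Moreover $\hH^{-1}(\Lambda/\Z v)$ is the quotient of $\hH^{-1}(\Lambda)$ by the class of $v$.

In type I this class is non-zero. Indeed, if $v=y-gy$, then $y\in\Lambda^\tau$ and $(y,v)=n-1$, so $y\in\Sigma$. But $\Sigma/(1+\tau)\Lambda\simeq\Z/2$ is generated by $v$ and killed by $1-g$.
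\end{proof}

\begin{lem}\label{compKum}
If $X$ is of $\Kum_n$-type and $d$ is composite, then $d\in\{4,8,9\}$, and $H^1(G,H)$ is a quotient of $(\Z/2)^2$, $\Z/2$ or $\Z/3$ respectively.
\end{lem}
\begin{proof}
Suppose that $v=y+y'$, where $y,y'\in\Lambda$ are of type $(1,1)$, span a lattice of signature $(1,1)$, and lie in the closure of its positive cone. Then the projection of $y$ to $H_\Q$ spans a wall class, so it is orthogonal to no K\"ahler class \cite{Yos16,KLM19}. If $g\in G$ has order greater than $2$, then $H^{-g}$ is of type $(1,1)$ and orthogonal to an invariant K\"ahler class. So such a projection cannot be negated by $g$. We call a decomposition $v=y+y'$ for which it is negated \emph{forbidden}.

Let $g$ generate $G$, and let $f$ be its characteristic polynomial on $\Ker\Nm\subset H$. Then $\Phi_d\mid f$ and $\deg f\leq6$. The group $H^1(G,H)$ is a quotient of the cokernel of $1-g$ on $\Ker\Nm$, which has order $f(1)$. By \eqref{order} and Proposition \ref{odd}, we get $d\in\{4,6,8,9\}$, and $\Phi_2\Phi_3\Phi_6\mid f$ if $d=6$. The case $d=9$ is clear.

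\emph{Suppose that $d=6$.} Proposition \ref{two} for $g^3$ forces $\eps=1$ and $f=\Phi_2^2\Phi_3\Phi_6$. So $\Lambda^{\pm g}$ are definite of rank $2$, with discriminant groups killed by $6$. Over $\Z_2$ they are summands of $U^2$, $U\oplus U(2)$ or $U(2)^2$. Their complements have rank one over $\Z_2[\zeta_3]$, hence determinant $3$ up to squares. It follows that $\Lambda^{\pm g}$ is $A_2(\pm1)$ or $A_2(\pm2)$.

Since $N$ is even, $\Lambda^g=A_2(2)$. As $\Lambda^{g^2}$ is unimodular at $2$, we can write $v=y+gy$ with $y\in\Lambda^{g^2}$. Modifying $y$ by an element of $\Lambda^{-g}$, we get $(y-gy)^2\geq-4$. Then $y^2>0$, and the decomposition is forbidden.

\emph{Suppose that $d\in\{4,8\}$.} Let $\tau\in G$ be the involution. It is a square, so $\Lambda^\tau$ has signature $(2,2)$. If $G$ acts trivially on $\Lambda^\tau$, then $f=\Phi_4^2$ or $f=\Phi_8$, and we are done. Otherwise, replace $g$ by a power that acts on $\Lambda^\tau$ with order $2$. As $\det g=1$, both $\Lambda^{\pm g}$ have rank $2$. Their discriminant groups are killed by $4$, and $8\mid v^2$.

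If $\eps(g)=1$, each of them is, up to sign, $\langle2\rangle^2$, $\langle2\rangle\oplus\langle4\rangle$ or $\langle4\rangle^2$. Only the last has a primitive vector of square divisible by $8$, so $\Lambda^g=\langle4\rangle^2$. Then $v\in4(\Lambda^g)^\vee=(1+g)(1+\tau)\Lambda$, so $v=y+gy$ with $y\in\Lambda^\tau$. We may arrange that $(y-gy)^2\geq-8$. Then $y^2\geq0$, and the decomposition is forbidden.

If $\eps(g)=-1$, then $\Lambda^{-g}$ has signature $(1,1)$ and contains $v$. It is one of
\[U,\quad U(2),\quad U(4),\quad\langle2\rangle\oplus\langle-2\rangle,\quad\langle4\rangle\oplus\langle-4\rangle,\quad\langle2\rangle\oplus\langle-4\rangle.\]
The last lattice has no primitive vector of square divisible by $8$. In the others, every such vector of positive square is a sum of two isotropic vectors, which is again forbidden.
\end{proof}

\begin{thm}\label{main}
Let $T=X/G$ be an Enriques manifold of $\KKK$-type or $\Kum_n$-type, $n\geq2$. Its index $d$ is a power of a prime $p$, and $\Br(T)$ is a hyperplane in the $\F_p$-vector space $H^1(G,H^2(X,\Z))$. It lies in the following list.
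\[\begin{array}{c|c|l}
\text{type}&d&\Br(T)\\\hline
\KKK&2&(\Z/2)^j,\quad0\leq j\leq2\\
\KKK&>2&0\\
\Kum_n&2&(\Z/2)^j,\quad0\leq j\leq4\\
\Kum_n&3&(\Z/3)^j,\quad0\leq j\leq2\\
\Kum_n&4&0\ \text{ or }\ \Z/2\\
\Kum_n&>4&0
\end{array}\]
For $d=2$, every listed group occurs for every odd $n\geq3$. The groups $\Z/3$ and $(\Z/3)^2$ both occur for $n=2$.
\end{thm}
\begin{proof}
By Lemmas \ref{compK3} and \ref{compKum}, $d$ is a power of a prime $p$, and $H^1(G,H)$ is killed by $p$. By \eqref{order}, the class $\kappa$ has order exactly $p$. Propositions \ref{Br} and \ref{tors} then show that $\Br(T)$ is a hyperplane.

The dimensions and the examples come from Propositions \ref{K3}, \ref{odd} and \ref{two} and from the two lemmas above. The group $\Z/3$ is realized by $T_2$, for which $H^1(G,H)=(\Z/3)^2$.
\end{proof}

\end{document}
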